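\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\begin{center}
{\large\bf Positivity of the Iterated Tur\'an Expressions of Eulerian Polynomials}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract.}
Let $\LL$ send a polynomial sequence $(f_n)$ to $(f_{n-1}f_{n+1}-f_n^2)$. Following Chen, the sequence is infinitely $q$-log-convex if every polynomial obtained by iterating $\LL$ has nonnegative coefficients. For the Eulerian polynomials this was known for the first three iterates. We prove it for all iterates at once, with at most finitely many exceptional polynomials in total. In particular, the Eulerian polynomials are infinitely $q$-log-convex after finitely many initial terms are deleted. The same holds in type $B$ and for colored permutations. We also show that coefficientwise Hankel total positivity, which gives the first three iterates, does not imply the fourth.

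\noindent\emph{AMS Classification 2020:} 05A20, 05A15, 26C10, 44A60

\section{Introduction}

For a sequence $f=(f_n(z))_{n\ge0}$ of real polynomials, let
\[
(\LL f)_n=f_{n-1}f_{n+1}-f_n^2
\]
be its reverse Tur\'an expression. The iterate $(\LL^kf)_n$ is defined for $n\ge k$ and depends on $f_{n-k},\dots,f_{n+k}$. We write $g\ge_z h$ if $g-h$ has nonnegative coefficients. The sequence $f$ is \emph{$k$-$z$-log-convex} if $\LL^if\ge_z0$ termwise for all $i\le k$. It is \emph{infinitely $z$-log-convex} if this holds for every $k$. (The variable is often called $q$.) We study this property for the Eulerian polynomials
\[
\widetilde A_n(z)=(1-z)^{n+1}\sum_{j\ge0}j^nz^j .
\]

We begin with what is known. Liu and Wang \cite{LW} proved that the Eulerian polynomials are $z$-log-convex. Fisk \cite{Fisk} proposed to explain such inequalities by the location of zeros, and this has been carried out for many families \cite{CGV,DZ,Zhu-stable}. Recently Gao and Liu \cite{GL} settled two conjectures of Liu and Yan by proving that the strong Tur\'an expressions of the Eulerian and Narayana polynomials are weakly Hurwitz stable. Extended Tur\'an expressions, which are also quadratic in the $f_n$, are treated in \cite{NZ,Shi}.

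Much less is known when $\LL$ is iterated. For sequences of numbers there are two general theorems. Br\"and\'en \cite{Br} showed that finite P\'olya frequency sequences are infinitely log-concave, and Wang and Zhu \cite{WZ} showed that Stieltjes moment sequences are infinitely log-convex. The coefficientwise notion is due to Chen \cite{Chen}, who conjectured it for several combinatorial families. The closest earlier work is that of Zhu \cite{Zhu}. He proved that $f$ is $3$-$z$-log-convex whenever all minors of order at most four of the Hankel matrix $(f_{i+j})$ have nonnegative coefficients, and he applied this to the Eulerian polynomials. To our knowledge, no coefficientwise result on their fourth or higher iterates has appeared.

Our main theorem covers all iterates, with a threshold that does not depend on the iterate.

\begin{thm}\label{thm-Euler}
There is an integer $n_0$ such that $(\LL^k\widetilde A)_n\ge_z0$ for all $n\ge n_0$ and all $0\le k\le n$. In other words, all but finitely many iterated Tur\'an expressions of the Eulerian polynomials have nonnegative coefficients. In particular, $(\widetilde A_n(z))_{n\ge n_0}$ is infinitely $z$-log-convex.
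\end{thm}

One step of the proof uses compactness, and we have not computed $n_0$. So the finitely many cases $4\le k\le n<n_0$ remain open.

We prove the theorem more generally for the Euler--Frobenius polynomials
\[
A_{n,\alpha}(z)=(1-z)^{n+1}\sum_{j\ge0}(j+\alpha)^nz^j,\qquad 0\le\alpha\le1 .
\]
Here $A_{n,0}=\widetilde A_n$, while $r^nA_{n,1/r}$ is the $r$-colored Eulerian polynomial of Steingr\'{\i}msson \cite{St}. The case $r=2$ is the Eulerian polynomial of type $B$.

\begin{thm}\label{thm-main}
Let $\alpha\in[0,1]$ be rational and let $f_n=A_{n,\alpha}$. Then $(\LL^kf)_n\ge_z0$ for all but finitely many pairs $0\le k\le n$.
\end{thm}

Neither of the existing methods can give these results. The second iterate $(\LL^2\widetilde A)_n$ already has zeros in the right half-plane for large $n$; see Remark~\ref{rem-Hurwitz}. As for total positivity, we show that Zhu's criterion stops exactly at the third iterate.

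\begin{thm}\label{thm-counter}
There is a sequence of polynomials that is not $4$-$z$-log-convex, although every minor of its Hankel matrix has nonnegative coefficients.
\end{thm}

Like Gao and Liu, we work with the quotient $f_{n-1}f_{n+1}/f_n^2$, but we use it only for $z>0$. We show that it becomes doubly exponentially large under iteration. This margin is wide enough to turn an inequality between values into an inequality between coefficients.

Section~\ref{sec-pre} gives a growth estimate for arbitrary moment sequences. Section~\ref{sec-values} applies it to the Eulerian polynomials, uniformly in $z>0$. In Section~\ref{sec-coef} we pass to coefficients and prove Theorem~\ref{thm-main}, which contains Theorem~\ref{thm-Euler}. Theorem~\ref{thm-counter} is proved in Section~\ref{sec-Motzkin}.

\section{Preliminaries}\label{sec-pre}

This section concerns sequences of numbers. Operations and inequalities are termwise, and $a^\pm$ denotes the sequence $(a_{n\pm1})$. Put
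\[
\QQ(a)=a^+a^-/a^2,\qquad h(s)=\cosh s-1 .
\]
We call $(a_n)_{n\in\mathbb Z}$ a \emph{moment sequence} if $a_n=\int x^n\,d\mu(x)<\infty$ for a positive measure $\mu$ on $(0,\infty)$ with infinite support. Symmetrizing gives
\begin{equation}\label{eq-L}
(\LL a)_n=\iint h(\log x-\log y)\,(xy)^n\,d\mu(x)\,d\mu(y),
\end{equation}
so $\LL a$ is again a moment sequence, in agreement with \cite{WZ}.

Let $H_0=1$ and $(H_m)_n=\det(a_{n-m+1+i+j})_{0\le i,j<m}$. Heine's formula reads
\begin{equation}\label{eq-Heine}
(H_m)_n=\frac1{m!}\int\prod_{i<j}2h(\log x_i-\log x_j)\prod_{i=1}^m x_i^n\,d\mu(x_i)>0,
\end{equation}
and the Desnanot--Jacobi identity reads $\LL H_m=H_{m-1}H_{m+1}$. Define
\[
Y_m=Y_m(a)=\QQ(H_m)-1=\frac{H_{m-1}H_{m+1}}{H_m^2}>0,\qquad
\sigma(a)=\min\{8,Y_1,Y_2,Y_3\}.
\]
Thus $\QQ(a)=1+Y_1$ and $\LL a=a^2Y_1$.

\begin{lem}\label{lem-Y}
For a moment sequence $a$ we have
\begin{gather*}
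Y_1(\LL a)=Y_2,\qquad 1+Y_2(\LL a)=(1+Y_1)(1+Y_3),\\
\sqrt{1+Y_3(\LL a)}\ \ge\ 1+\min\Bigl\{Y_1,\ \frac{Y_3}{1+Y_3}\sqrt{1+Y_2}\Bigr\}.
\end{gather*}
\end{lem}

\begin{proof}
The Desnanot--Jacobi identity yields the following formulas, which appear in the proof of \cite[Proposition~2.5]{Zhu}:
\[
H_1(\LL a)=H_2,\qquad H_2(\LL a)=H_1H_3,\qquad H_3(\LL a)=H_1^2H_4+H_3^+H_3^- .
\]
The first two give the stated equalities. For positive sequences $u,v$, the Cauchy--Schwarz inequality gives $\QQ(u+v)\ge\min\{\QQ(u),\QQ(v)\}$. Now $\QQ(H_1^2H_4)\ge(1+Y_1)^2$, and
\[
\QQ(H_3^+H_3^-)=(1+Y_3^+)(1+Y_3^-)\ge\Bigl(1+\sqrt{Y_3^+Y_3^-}\Bigr)^2 .
\]
Finally, $Y_3^+Y_3^-=Y_3^2\,\QQ(H_2)\QQ(H_4)/\QQ(H_3)^2\ge Y_3^2(1+Y_2)/(1+Y_3)^2$.
\end{proof}

The quotient $\QQ$ itself need not increase under $\LL$, but $\sigma$ does, and at a universal rate.

\begin{prop}\label{prop-growth}
For a moment sequence $a$ we have $\sigma(\LL a)\ge\sigma(a)$ and $\sigma(\LL^2a)\ge\min\{8,\frac32\sigma(a)\}$. Hence $\sigma(\LL^ka)_n=8$, and so $\QQ(\LL^ka)_n\ge9$, whenever $k\ge2+5\log(8/\sigma(a)_n)$.
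\end{prop}

\begin{proof}
Let $s=\sigma(a)$ and $v=(1+s)^{-1/2}\in[\frac13,1]$. Lemma~\ref{lem-Y} gives $Y_1(\LL a)\ge s$, $Y_2(\LL a)\ge2s$ and
\[
Y_3(\LL a)\ge(1+sv)^2-1=s(1+2v-v^2)\ge\tfrac32s .
\]
Apply this twice, and note that $Y_1(\LL^2a)=Y_2(\LL a)\ge2s$.
\end{proof}

Once $\QQ$ is large, it is roughly squared at each step. This is the log-convex form of the $r$-factor argument of Craven and Csordas \cite{CC} and of McNamara and Sagan \cite{MS}.

\begin{lem}\label{lem-square}
Let $a$ be any positive sequence with $\QQ(a)>1$. Then
\begin{equation}\label{eq-spread}
\QQ(\LL a)\ge(\QQ(a)^+-1)(\QQ(a)^--1).
\end{equation}
If $\QQ(a)_m\ge9$ for $|m-n|\le j$, then $\QQ(\LL^ja)_n\ge\exp(2^j)$.
\end{lem}

\begin{proof}
Apply $\QQ$ to $\LL a=a^2(\QQ(a)-1)$ to get \eqref{eq-spread}. For the second claim, note that $(2R-1)^2\ge2R^2$ when $R\ge4$.
\end{proof}

\section{Eulerian polynomials on the positive axis}\label{sec-values}

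Fix a rational $\alpha\in[0,1]$. The letters $c,C$ denote positive constants that depend only on $\alpha$ and may change from line to line. We always write $N=2^k$. Let $P_{k,n}(z)$ be the $n$th term of the $k$th iterate of $(A_{n,\alpha})$, and put
\[
\QQ_{k,n}=P_{k,n-1}P_{k,n+1}/P_{k,n}^2\qquad(n>k).
\]
This section is devoted to the following estimate.

\begin{prop}\label{prop-values}
All the $P_{k,n}$ are positive on $(0,\infty)$. There is $C$ such that, for each $\delta>0$ and all $n$ large in terms of $\delta$,
\[
\QQ_{k,n}(e^t)\ge9\qquad\text{whenever } t\in\mathbb R\text{ and } C\log n+\delta\min\{|t|,n\}\le k<n .
\]
\end{prop}

We use two standard symmetries (see \cite{Ja}), namely $z^nA_{n,\alpha}(1/z)=A_{n,1-\alpha}(z)$, and $A_{n,0}=zA_{n,1}$ for $n\ge1$. Displaying $\alpha$ as a superscript, we get
\begin{equation}\label{eq-sym}
z^{Nn}P^{\alpha}_{k,n}(1/z)=P^{1-\alpha}_{k,n}(z),\qquad P^0_{k,n}=z^NP^1_{k,n}\quad(n>k).
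\end{equation}
We refer to the first identity, which holds for all $n\ge k$, as \emph{reflection}. In the next three lemmas we assume $\alpha>0$.

Let $E_{0,n}=\sum_{j\ge0}(j+\alpha)^nz^j$ for $n\in\mathbb Z$, and let $E_k=\LL^kE_0$. Then
\[
P_{k,n}=(1-z)^{N(n+1)}E_{k,n}.
\]
For a vector $\jj$ of $N$ nonnegative integers, put $|\jj|=\sum j_i$ and $\xi(\jj)=\sum\log(j_i+\alpha)$. By \eqref{eq-L},
\begin{equation}\label{eq-tree}
E_{k,n}(z)=\sum_{\jj}W_k(\jj)\,e^{n\xi(\jj)}z^{|\jj|},
\end{equation}
where $W_0=1$ and $W_{k+1}(\jj,\jj')=W_k(\jj)W_k(\jj')\,h(\xi(\jj)-\xi(\jj'))$. For $0<z<1$, each $E_k(z)$ is a moment sequence. We write $\sigma_{k,n}$ and $Y_m(k,n)$ for the $n$th terms of $\sigma(E_k)$ and $Y_m(E_k)$. Thus $\QQ_{k,n}=1+Y_1(k,n)$.

\begin{lem}\label{lem-moderate}
Let $n$ be large and $z=e^{-w}$.

{\rm(i)} If $0<w\le n$, then $\sigma_{0,n}\ge n^{-C}e^{-Cw^2/n}$.

{\rm(ii)} If $1\le w\le n/2$ and $k\le n/2$, then $\log E_{k,n}=Nn\log(n/w)+O(Nn)$.
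\end{lem}

\begin{proof}
The numbers $S_m=w^me^{-\alpha w}E_{0,m}$ are the sums of $y^me^{-y}$ over the points $y=w(j+\alpha)$. The sequences $S$ and $E_0$ have the same $Y_1,Y_2,Y_3$. Put $\ell=\max\{1,w\}$ and $Z=n^ne^{-n}\ell/w$.

Since $y^me^{-y}$ is unimodal, $S_m\le m^me^{-m}+m!/w\le n^CZ$ for $|m-n|\le3$. On the other hand, each of the intervals $[n+2i\ell,n+(2i+1)\ell]$, $0\le i\le3$, contains at least $\ell/(2w)$ of the points $y$, and there $y^ne^{-y}\ge n^ne^{-n}e^{-25\ell^2/n}$. Restrict the variables in \eqref{eq-Heine} to different intervals. We obtain
\[
n^{-C}e^{-Cw^2/n}Z^m\le H_m(S)_n\le n^CZ^m\qquad(m\le4),
\]
which proves (i).

The case of $H_1$, applied at each index $m\in[n/2,3n/2]$, gives $\log E_{0,m}=m\log(n/w)+O(n)$. Now (ii) follows by iterating $E_{i+1,m}\le E_{i,m-1}E_{i,m+1}$ and $E_{i+1,n}\ge\sigma_{0,n}E_{i,n}^2$.
\end{proof}

When $w$ has order $n$ or larger, a few terms dominate \eqref{eq-tree}, and we must see which ones. Let $\Xi_k$ be the set of values $\xi(\jj)$ with $W_k(\jj)>0$. The \emph{degree} of a point of $\Xi_k$ is the least $|\jj|$ that produces it, and $d_k$ is the least degree in $\Xi_k$. The set $\Xi_{k+1}$ consists of the sums of two distinct points of $\Xi_k$.

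\begin{lem}\label{lem-grid}
For $k\ge5$ we have $d_{k+1}=2d_k$, and $\Xi_k$ has at least $\max\{4,4^{k-8}\}$ points of degree $d_k$.
\end{lem}

\begin{proof}
Put $x_j=j+\alpha$, and let $u_1<u_2<u_3<u_4$ be the products $x_0x_1$, $x_0x_2$, $x_0x_3$, $x_1x_2$. Say that $X$ \emph{occurs at} $(k,d)$ if $X=e^{\xi(\jj)}$ with $W_k(\jj)>0$ and $|\jj|=d$. Each line below starts with the least possible $d$.
\begin{itemize}
\item Only $u_1$ occurs at $(1,1)$, only $u_2$ at $(1,2)$, and only $u_3,u_4$ at $(1,3)$.
\item Only $u_1u_2$ occurs at $(2,3)$, and only $u_1u_3,u_1u_4$ at $(2,4)$. Also $u_2u_4$ occurs at $(2,5)$.
\item Only $U=u_1^2u_2u_3$ and $V=u_1^2u_2u_4$ occur at $(3,7)$. The larger numbers $S=u_1u_2^2u_4$ and $T=u_1^2u_3u_4$ occur at $(3,8)$.
\item Only $UV$ occurs at $(4,14)$. The larger numbers $US,UT,VS,VT$ occur at $(4,15)$.
\end{itemize}
So $d_5=29$, and the points of this degree include a $2\times2$ grid with steps $\log(V/U)$ and $\log(S/T)$.

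These steps are linearly independent over $\mathbb Q$. Indeed, $VT/(US)=x_1^2/(x_0x_2)$ and $S/T=x_2^2/(x_1x_3)$ both exceed $1$. A relation would therefore give $x_1^{2a+b}x_3^b=x_0^ax_2^{a+2b}$ with positive integers $a,b$. Multiply each $x_j$ by the denominator of $\alpha$. Then $x_1>1$ is coprime to $x_0x_2$, a contradiction.

Now take sums of two distinct points repeatedly. The $2\times2$ grid gives a cross of five points, and the cross gives a $3\times3$ grid. A $p\times q$ grid gives a $(2p-3)\times(2q-1)$ grid, and also a $(2p-1)\times(2q-3)$ grid. So we have a $5\times5$ grid at level $9$, and a square grid of side $2^{k-8}+3$ at each level $k\ge9$.
\end{proof}

\begin{lem}\label{lem-deep}
Let $0<\delta\le\frac12$. If $n$ is large, $w\ge\delta n$ and $k\ge\delta n$, then $\sigma_{k,n}=8$ at $z=e^{-w}$.
\end{lem}

\begin{proof}
Suppose not. Then there is a sequence of pairs $(n,w)$ with $n\to\infty$, $w\ge\delta n$, $w/n\to\lambda\in[\delta,\infty]$ and $\sigma_{\lceil\delta n\rceil,n}<8$. All limits below are taken along this sequence.

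\emph{Step 1. Exponential rates.}
For $k\ge5$, give the point $\xi\in\Xi_k$ the \emph{height} $\xi-\lambda(\deg\xi-d_k)$, where $\infty\cdot0=0$. Since $\xi(\jj)\le N\log(1+|\jj|)$, only finitely many points lie above any given height. Let $\eta_1\ge\dots\ge\eta_4$ be the heights of the four highest points. They are finite by Lemma~\ref{lem-grid}. Put $g_m(k)=\eta_m-\eta_{m+1}$, and let the \emph{depth} of a point be $\eta_1$ minus its height. Because $d_{k+1}=2d_k$, the height of a point of $\Xi_{k+1}$ is the largest sum of heights of two distinct points of $\Xi_k$ that add up to it.

Fix $k\ge5$ and $m\le4$. By \eqref{eq-Heine} and \eqref{eq-tree}, $z^{-md_k}H_m(E_k)_n$ is a sum of nonnegative terms. Those containing $z^d$ contribute at most $((d+2)^{C_k}e^{-\delta d})^n$. So finitely many terms determine its exponential growth rate, which is $\eta_1+\dots+\eta_m$. Consequently
\[
n^{-1}\log Y_m(k,n)\to-g_m(k)\qquad(m=1,2,3).
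\]
By Proposition~\ref{prop-growth}, our assumption forces $\sigma_{k,n}\le e^{-\delta n/6}$ for fixed $k$ and large $n$. Therefore
\begin{equation}\label{eq-gap}
\max\{g_1(k),g_2(k),g_3(k)\}\ge\delta/6\qquad(k\ge5).
\end{equation}
The same estimates show that $z^{-md_5}H_m(E_5)_{n'}=e^{O(n)}$ for $n/2\le n'\le3n/2$. So there is $B>0$, independent of $k$ and $n$, with
\begin{equation}\label{eq-B}
Y_1(k,n')\ge\sigma_{5,n'}\ge e^{-Bn}\qquad(k\ge5,\ n/2\le n'\le3n/2).
\end{equation}

\emph{Step 2. The three highest points are eventually tied.}
At a level $k\ge9$, mark $M=4^{k-8}$ points of degree $d_k$. Their depths are $O(2^k)$, since $\xi\ge2^k\log\alpha$ and $\eta_1$ at most doubles at each step. To pass from level $i$ to level $i+1$, choose a highest point, unmark it if it is marked, and add it to every remaining marked point. Each marked depth then drops by at least $g_1(i)$. Some point is still marked after $M-1$ steps, and depths are nonnegative. Hence
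\begin{equation}\label{eq-average}
\frac1M\sum_{i=k}^{k+M-2}g_1(i)=O(2^{-k}).
\end{equation}

We have $g_2(i)=g_1(i+1)$, so $g_1+g_2<\delta/6$ at some level. There $g_3>g_1$ by \eqref{eq-gap}, that is, $\eta_1+\eta_4<\eta_2+\eta_3$. So the three highest points of the next level are the pairwise sums of the present three, and $g_1,g_2$ are exchanged. This repeats at all later levels. Thus $g_1+g_2$ is eventually constant, and by \eqref{eq-average} it is zero.

If $\lambda=\infty$, every point of finite height has height $\xi$, and a tie is impossible. So $\lambda<\infty$, and all points have finite height.

\emph{Step 3. The quotient is very large at some nearby index.}
Let $\xi_1<\xi_2<\xi_3$ be the tied points at some level. Choose a point $\xi>\xi_3$ of that level, of depth $\Delta$, say. At the next level, $\xi+\xi_3$ has depth at most $\Delta$, and its distance from the tied triple has grown by $\xi_3-\xi_2$. The two spacings of the triple are merely exchanged. Repeating this, we find points of depth at most $\Delta$ whose distance $\rho_k$ from the triple tends to infinity with the level $k$.

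Let $\ell=\lfloor\delta n/4\rfloor$, and for $k\le\delta n$ put
\[
\Theta_k=\log\frac{E_{k,n-\ell}E_{k,n+\ell}}{E_{k,n}^2}=\sum_{|i|<\ell}(\ell-|i|)\log\QQ_{k,n+i}.
\]
Bound $E_{k,n+\ell}$ below by the term of the distant point, and $E_{k,n-\ell}$ by the term of a highest point. This gives $\liminf\Theta_k/n\ge\delta\rho_k/4-\Delta$ for fixed large $k$. So there is a fixed level $K$ with $\Theta_K\ge10Bn$ for all large $n$. From $E_{k+1}=E_k^2Y_1$, \eqref{eq-B} and $\ell\log\QQ_{k,n}\le\Theta_k$ we get
\[
\Theta_{k+1}\ge2\Theta_k-2Bn-2\log\QQ_{k,n}\ge\tfrac32\Theta_k\qquad(k\ge K).
\]
Hence $\Theta_k\ge n^6$ for some $k=O(\log n)$. Then $\log\QQ_{k,n'}\ge n^4$ for some $n'$ with $|n'-n|<\ell$.

\emph{Step 4. Return to the index $n$.}
By \eqref{eq-spread} and \eqref{eq-B}, we have $\QQ_{k+1,n'\pm1}\ge e^{-Bn}Y_1(k,n')$. Moving one index per level, we reach a level $i\le\delta n/2$ with $Y:=Y_1(i,n)\ge\exp(n^3)$. The same inequality gives $Y_1(i+1,n\pm1)\ge Y^{3/4}$. So by Lemma~\ref{lem-Y} and \eqref{eq-spread},
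\[
(1+Y)(1+Y_3(i,n))=\QQ_{i+2,n}\ge Y^{3/2}.
\]
Thus $Y_3(i,n)\ge1$ and $Y_1(i+2,n)\ge Y$. Repeating the argument at level $i+2$ gives $Y_3(i+2,n)\ge1$. Lemma~\ref{lem-Y} also gives $Y_2(i+2,n)\ge Y_3(i+1,n)\ge(3/2)^2-1>1$. Hence $\sigma_{i+2,n}\ge1$, and $\sigma_{i+15,n}=8$ by Proposition~\ref{prop-growth}. This contradicts our assumption.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-values}]
We may assume $\delta\le1$. First let $\alpha>0$ and $t=-w<0$. Positivity follows from \eqref{eq-tree}. Choose $\delta'=c\delta$ with $c$ small. For $w\le\delta'n$, use Lemma~\ref{lem-moderate}(i) and Proposition~\ref{prop-growth}. For $w\ge\delta'n$, use Lemma~\ref{lem-deep} with $\delta\delta'$ in place of $\delta$.

For $\alpha=0$ and $z<1$, the sequence is $(zA_{n,1})$ with its initial term raised from $z$ to $1$. This affects only the $P_{k,k}$, and it increases them, so both claims persist. Reflection covers $z>1$. At $z=1$ the sequence is $n!=\int_0^\infty x^ne^{-x}dx$. There positivity follows as in \eqref{eq-L}, and the inequality follows by continuity.
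\end{proof}

\section{Coefficients of the iterates}\label{sec-coef}

We now prove Theorem~\ref{thm-main}. Write $p_d=[z^d]P_{k,n}$ and $D=N(n+1)$. We treat $\alpha$ and $1-\alpha$ together, so each statement about low coefficients has a mirror image for high coefficients.

The first two lemmas deal directly with the extreme coefficients and with small $k$.

\begin{lem}\label{lem-low}
There is $c_1\in(0,1)$ with the following property. Let $n$ be large and $k+\log n\le c_1n$. Then
\[
p_{d+1}\ge np_d\ge0\qquad\text{for all }\ d\le\Lambda_{k,n}:=\frac{c_1Nn}{k+\log n}.
\]
\end{lem}

\begin{proof}
By \eqref{eq-sym} we may assume $\alpha>0$. Let $e_d=[z^d]E_{k,n}$ and $\theta=\log(1+1/\alpha)$. Take $\jj$ with $W_k(\jj)>0$ and $|\jj|=d$, and place its entries at the leaves of the complete binary tree of height $k$. Each internal node contributes a factor $h(s)$ to $W_k(\jj)$, where $s>0$ is the difference between the values of $\xi$ at its two children.

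Walk down from the root. Go to the child with the larger value of $\xi$ if $s\le2\theta$, and to the other child if $s>2\theta$. On leaving a node with $2^i$ leaves, the average of $\log(j+\alpha)$ over the current subtree rises by at most $2\theta/2^i$. So the leaf we reach has $x:=j+\alpha\le e^{2\theta}(\alpha+d/N)$, by the inequality of arithmetic and geometric means.

Add $1$ to this leaf. The values of $\xi$ along the path rise by $\log(1+1/x)\le\theta$. A factor $h(s)$ on the path increases if $s\le2\theta$. Otherwise it is multiplied by at least $\inf_{s\ge2\theta}h(s-\theta)/h(s)>0$. Each new vector arises from at most $2^k$ old ones. Therefore
\[
e_{d+1}\ge c^k\exp\Bigl(\frac{cn}{1+d/N}\Bigr)e_d .
\]
For $d\le\Lambda_{k,n}$ we have $1+d/N\le2c_1n/(k+\log n)$. So $e_{d+1}\ge4De_d$ if $c_1$ is small. Since $p_d=\sum_i(-1)^i\binom Die_{d-i}$, it follows that $|p_d-e_d|\le(e^{1/4}-1)e_d\le e_d/3$ for $d\le\Lambda_{k,n}+1$. This proves the lemma.
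\end{proof}

\begin{lem}\label{lem-bulk}
Fix $s\ge1$. Let $n\to\infty$, $k\le(\log n)^2$ and $Nn^{0.7}\le d\le N(n-n^{0.7})$. Then, uniformly in $k$ and $d$, there is a real $w$ such that
\[
p_d>0,\qquad p_{d+j}=(1+o(1))e^{jw}p_d\quad(|j|\le s).
\]
If $d\le Nn/2$, then $w\ge-o(1)$.
\end{lem}

\begin{proof}
We use the classical Fourier method for Eulerian numbers; see \cite{Ja}. Let $\chi(\omega)=\int_0^1e^{-\omega x}dx$. Choose the real number $w$ so that the density $e^{-wx}/\chi(w)$ on $[0,1]$ has mean $(d+N\alpha)/D$. The mean is $1/w-1/(e^w-1)$, which decreases from $1$ to $0$ and equals $\frac12$ at $w=0$. So $|w|\le2n^{0.3}$, and the last assertion holds.

For $\omega=w+\ii y$ with $|y|\le\pi$, and for $i\le k$ and $|m-n|\le k-i$, define $R_{i,m}$ by
\[
P_{i,m}(e^{-\omega})=P_{i,m}(1)\,e^{2^i\alpha\omega}\chi(\omega)^{2^i(m+1)}R_{i,m}.
\]
Poisson summation and analytic continuation give
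\[
R_{0,m}=1+\sum_{l\ne0}e^{2\pi\ii l\alpha}\Bigl(\frac{\omega}{\omega+2\pi\ii l}\Bigr)^{m+1}.
\]
Since $|\omega+2\pi\ii l|^2-|\omega|^2=4\pi l(\pi l+y)$, we get $|R_{0,m}|\le n$ for $|y|\le\pi$, and $|R_{0,m}-1|\le\exp(-n^{0.3})$ for $|y|\le\pi/2$. Moreover,
\[
R_{i+1,m}=\frac{QR_{i,m-1}R_{i,m+1}-R_{i,m}^2}{Q-1},\qquad Q=\QQ_{i,m}(1)\ge1+n^{-C}.
\]
The bound on $Q$ comes from Lemma~\ref{lem-moderate}(i) and Proposition~\ref{prop-growth}, on letting $z\to1$. By induction, $|R_{k,n}|\le n^{CN}$ for $|y|\le\pi$, while
\[
|R_{k,n}-1|\le n^{Ck}\exp(-n^{0.3})=o(1)\qquad(|y|\le\pi/2).
\]

Our density has variance $v\asymp(1+w^2)^{-1}$, so $Dv\ge cNn^{0.4}$. Its third absolute central moment is $O(v^{3/2})$. Also
\[
\Bigl|\frac{\chi(w+\ii y)}{\chi(w)}\Bigr|^2=\frac{1+\sin^2(y/2)/\sinh^2(w/2)}{1+y^2/w^2}\le e^{-cvy^2}\qquad(|y|\le\pi).
\]
This follows from the formula for large $|w|$, and by compactness for bounded $w$. Now apply Cauchy's formula on $|z|=e^{-w}$. The arcs $|y|\ge\pi/2$ are negligible, because $n^{CN}e^{-cDv}=o((Dv)^{-1/2})$. On the remaining arc, rescale $y$ by $\sqrt{Dv}$ and use dominated convergence. The result is
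\[
p_{d+j}=P_{k,n}(1)\,e^{(d+j+N\alpha)w}\chi(w)^D\,\frac{1+o(1)}{\sqrt{2\pi Dv}}.\qedhere
\]
\end{proof}

Call $P_{k,n}$ \emph{regular} if its coefficients are nonnegative and
\[
p_{d+1}\ge3^{-k-1}p_d\quad(d<Nn/2),\qquad p_{d-1}\ge3^{-k-1}p_d\quad(d>Nn/2).
\]
The next lemma is the passage from values to coefficients.

\begin{lem}\label{lem-transfer}
There is $\varepsilon\in(0,c_1/4)$ with the following property. Let $n$ be large and $(\log n)^2-1\le k<n$. Suppose that $P_{i,m}$ is regular whenever $i\le k$ and $|m-n|\le k+1-i$. Let $F_d$ and $G_d$ be the coefficients of
\[
F=P_{k,n-1}P_{k,n+1},\qquad G=P_{k,n}^2 .
\]
If $k\le\varepsilon n$, then $G_d\le2^{-k}F_d$ for $\Lambda_{k,n}\le d\le2Nn-\Lambda_{k,n}$. If $k>\varepsilon n$, this holds for all $d$.
\end{lem}

\begin{proof}
Let $T(t)=\max_d(\log F_d+dt)$. This function is convex and piecewise linear with integer slopes. As $\deg F\le2Nn$ and $\log n=o(k)$,
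\begin{equation}\label{eq-T}
0\le\log F(e^t)-T(t)\le\log(2Nn+1)\le k-1 .
\end{equation}
Let $C_1$ be a large constant, chosen in Step 2, and take $\varepsilon<\min\{c_1/4,1/(4C_1)\}$. Put $I=[-C_1k-1,C_1k+1]$ if $k\le\varepsilon n$, and $I=\mathbb R$ otherwise.

\emph{Step 1. The function $T$ is close to a smooth function.}
Let $k_0=\lfloor k/10\rfloor$ and $k_1=2k_0$. Apply Proposition~\ref{prop-values} with $\delta=\varepsilon/40$. It gives $\QQ_{k_0,m}(e^t)\ge9$ for $t\in I$ and $|m-n|\le k-k_0$; note that $k_0<m\le2n$ here. By Lemma~\ref{lem-square},
\begin{equation}\label{eq-huge}
\QQ_{i,m}(e^t)\ge\exp(2^{i-k_0})\qquad(t\in I,\ k_0\le i\le k,\ |m-n|\le k-i).
\end{equation}
Expand $F$ down to level $k_1$ by means of $P_{i+1,m}=P_{i,m-1}P_{i,m+1}(1-1/\QQ_{i,m})$. There are fewer than $2^{k+1}$ correction factors, each within $\exp(-2^{k_0})$ of $1$. Together with \eqref{eq-T}, this gives
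\[
|T-\psi|\le k\quad\text{on }I,
\]
where $\psi(t)$ is a sum of $2^{k+1-k_1}$ functions $\log P_{k_1,m}(e^t)$. The second derivative of each of these is the variance of a distribution on $[0,2^{k_1+1}n]$. Hence $\psi''\le V:=2^{k+1+k_1}n^2$.

Suppose that $[t-1,t+1]\subset I$, and let $d'\le d''$ be the left and right slopes of $T$ at $t$. Comparing the second differences of $T$ and $\psi$ with step $V^{-1/2}$, we find
\begin{equation}\label{eq-edge}
d''-d'\le(4k+1)\sqrt V\le2^{0.61k}.
\end{equation}

\emph{Step 2. Choice of $t$.}
Given $d$ in the stated range, we seek $t$ with $d'\le d\le d''$, $[t-1,t+1]\subset I$ and $|t|\le2^{0.21k}$.

Let $k\le\varepsilon n$ and $w=C_1k\le n/4$. Since $1-z$ is decreasing, Lemma~\ref{lem-moderate}(ii) and \eqref{eq-T} give $T(-w/2)-T(-w)\le CNn$, with $C$ independent of $C_1$. (For $\alpha=0$, use \eqref{eq-sym}.) So the slopes of $T$ at $-w$ are at most $2CNn/w$. We choose $C_1$ so large that this is less than $\Lambda_{k,n}$. By reflection, the slopes at $w$ exceed $2Nn-\Lambda_{k,n}$. Thus a suitable $t$ exists in $[-w,w]$.

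Let $k>\varepsilon n$. Since $G\le F$ on $(0,\infty)$, we have $G_d=0$ unless $d$ lies between the least and greatest slopes of $T$. So it suffices to show that $T$ is affine for $t\le-2^{0.21k}$, and hence by reflection for $t\ge2^{0.21k}$. Let $r$ be the denominator of $\alpha$ and put $t_1=2^{k_1}n^2$. Each $P_{k_1,m}$ occurring in $\psi$ has lowest coefficient at least $r^{-2^{k_1}m}$, and its coefficients sum to at most $(2n)!^{2^{k_1}}$. The ratio of these bounds is at most $e^{t_1}$. So on $(-\infty,-2t_1]$ the function $\psi$ is within $1$ of an affine function, and $T$ is within $k+1$ of it. Second differences with step $4k+5$ now show that $T$ has no corner to the left of $-3t_1$. Finally, $3t_1\le2^{0.21k}$.

\emph{Step 3. Comparison of coefficients.}
By reflection we may assume $d\le Nn$. If $a+b<Nn$, then $a<N(n-1)/2$ or $b<N(n+1)/2$. So the regularity of the two factors of $F$ gives
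\begin{equation}\label{eq-ratio}
F_{j+1}\ge\tfrac12\,3^{-k-1}F_j\qquad(j<Nn).
\end{equation}
Take $t$ from Step 2. Then $F_{d'}e^{d't}=e^{T(t)}$, and \eqref{eq-T}, \eqref{eq-edge} and \eqref{eq-ratio} yield
\[
F_de^{dt}\ge\exp\bigl(-(d-d')(2k+|t|)-k\bigr)F(e^t)\ge\exp(-2^{0.83k})F(e^t).
\]
On the other hand, \eqref{eq-huge} gives $G_de^{dt}\le G(e^t)\le\exp(-2^{0.9k})F(e^t)$. The lemma follows.
\end{proof}

\begin{prop}\label{prop-tail}
There is $n_1$ such that $P_{k,n}$ is regular whenever $n-k\ge n_1$.
\end{prop}

\begin{proof}
Levels up to $(\log n)^2$ are covered by Lemmas~\ref{lem-low} and~\ref{lem-bulk} and reflection, since $\Lambda_{k,n}\ge Nn^{0.8}$ there. We continue by induction on the level. Consider $P_{k+1,n}=F-G$ with $k+1>(\log n)^2$ and $n-k-1\ge n_1$, and let $p_d$ denote its coefficients. Lemma~\ref{lem-transfer} applies by the induction hypothesis. By reflection it suffices to treat $d<Nn$.

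If $k\le\varepsilon n$ and $d\le\Lambda_{k+1,n}$, use Lemma~\ref{lem-low}. Otherwise Lemma~\ref{lem-transfer} covers both $d$ and $d+1$. Then $p_d\ge0$, and by \eqref{eq-ratio},
\[
p_{d+1}\ge\tfrac23F_{d+1}\ge3^{-k-2}F_d\ge3^{-k-2}p_d .\qedhere
\]
\end{proof}

It remains to treat $n-k<n_1$. These iterates involve the first few Eulerian polynomials, about which our estimates say nothing. Their effect will be absorbed by the following analogue of P\'olya's theorem on positive polynomials \cite{Po}. For $q=\sum q_jz^j$, write $\bar q=\sum|q_j|z^j$. If $q$ is positive on $[0,\infty)$, then so is $q-\gamma\bar q$ for some $\gamma\in(0,1)$.

\begin{prop}\label{prop-Polya}
Let $q$ be a polynomial that is positive on $[0,\infty)$. Then $qP_{k,n}\ge_z0$ whenever $n-k$ is large enough in terms of $q$.
\end{prop}

\begin{proof}
Let $s=\deg q$, take $\gamma$ as above, and put $q^{(k)}=q-\gamma\bar q/(k+1)$. We show by induction that $q^{(k)}P_{k,n}\ge_z0$. Note that $q\ge_zq^{(k)}\ge_zq^{(0)}$ and $P_{k,n}\ge_z0$.

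In the range of Lemma~\ref{lem-low}, the coefficient of $z^d$ in $q^{(0)}P_{k,n}$ is $p_d\,(q^{(0)}(0)+O(1/n))\ge0$. Reflection then covers $d\ge Nn+s-\Lambda_{k,n}$. In the range of Lemma~\ref{lem-bulk}, the coefficient is $p_d\,\bigl(q^{(0)}(e^{-w})+o(\bar q(e^{-w}))\bigr)\ge0$. This settles the levels up to $(\log n)^2$.

For a higher level $k+1$, these arguments leave only indices $d$ such that Lemma~\ref{lem-transfer} covers all of $d-s,\dots,d$. We have
\[
q^{(k+1)}(F-G)\ \ge_z\ q^{(k)}F+\bar q\,\Bigl(\frac{\gamma F}{(k+1)(k+2)}-G\Bigr).
\]
The first term is nonnegative by induction. The coefficient of $z^d$ in the second is nonnegative, because $k$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Put $b_{k,i}=P_{k,k+i}$ for $k,i\ge0$, so that
\[
b_{k+1,i}=b_{k,i}b_{k,i+2}-b_{k,i+1}^2 .
\]
Call $i$ \emph{good} if, for every $\kappa>0$ and all large $k$, we have $b_{k,i}\ge_z0$ and $b_{k+1,i}\ge_z\kappa b_{k,i+1}^2$. Every $i\ge n_1$ is good, by Proposition~\ref{prop-tail} and Lemma~\ref{lem-transfer}. For such $i$ we even have $b_{k,i}\ge_z0$ for all $k$. So it suffices to show that $i$ is good when all larger indices are good.

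Fix $K$ so large that, for $l\ge K$, the polynomials $b_{l,i+1},b_{l,i+2},b_{l,i+3}$ have nonnegative coefficients and $b_{l+1,i+2}\ge_z2b_{l,i+3}^2$. By Proposition~\ref{prop-values} we may also assume that
\[
q=b_{K,i}b_{K,i+2}-3b_{K,i+1}^2
\]
is positive on $(0,\infty)$. For $K\le l\le k$, put $\Pi_l=\prod_{l<j\le k}b_{j,i+2}$ and $T_l=b_{l,i+1}^2\Pi_l$. Iterating the recurrence gives
\[
b_{k+1,i}=b_{K,i}b_{K,i+2}\Pi_K-\sum_{l=K}^kT_l .
\]
We have $T_{l+1}\le_z\frac12T_l$, since $b_{l+1,i+1}^2\le_zb_{l,i+1}^2b_{l,i+3}^2\le_z\frac12b_{l,i+1}^2b_{l+1,i+2}$. Also $T_k=b_{k,i+1}^2$. Hence
\[
b_{k+1,i}-\kappa b_{k,i+1}^2\ \ge_z\ q\,\Pi_K\qquad\text{once }2^{k-K}\ge\kappa .
\]
So it is enough to find one $l>K$ with $q\,b_{l,i+2}\ge_z0$.

Divide $q$ by a power of $z$ so that $q(0)>0$, and choose $\gamma$ with $q-\gamma\bar q$ positive on $[0,\infty)$. By Proposition~\ref{prop-Polya} there is $j$ such that $(q-\gamma\bar q)\,b_{m,i+2j+2}\ge_z0$ for all $m$. Put
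\[
\Omega=b_{l-1,i+2}\,b_{l-2,i+4}\cdots b_{l-j,i+2j}\cdot b_{l-j,i+2j+2}.
\]
The indices $i+2,\dots,i+2j$ are good. Applying the recurrence $j$ times, we therefore get $(1-\gamma)\Omega\le_zb_{l,i+2}\le_z\Omega$ for large $l$. Consequently
\[
q\,b_{l,i+2}=q\Omega-q(\Omega-b_{l,i+2})\ \ge_z\ (q-\gamma\bar q)\Omega\ \ge_z\ 0 .\qedhere
\]
\end{proof}

\begin{rem}\label{rem-Hurwitz}
\upshape
Theorem~\ref{thm-Euler} cannot be strengthened to Hurwitz stability. For $\alpha=0$ we have $E_2=E_0H_3(E_0)$. On the positive integers, $x4^{-x/3}$ takes its two largest values at $2$ and $3$, and its next value at both $1$ and $4$. Put $z=4^{-(n-2)/3}y$. Then \eqref{eq-Heine} gives
\[
\frac{H_3(E_0)_n}{4\cdot6^{n-2}z^6}\to1+y^3
\]
locally uniformly in $y$. So $(\LL^2\widetilde A)_n$ has zeros whose arguments tend to $\pm\pi/3$.
\end{rem}

\section{Motzkin polynomials}\label{sec-Motzkin}

We close with the example for Theorem~\ref{thm-counter}. Let $J$ be the infinite tridiagonal matrix with diagonal $(1,z,0,0,\dots)$ and with all entries next to the diagonal equal to $1$. For an integer $M\ge2$, put
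\[
f_n(z)=\bigl((MI+J)^n\bigr)_{00}.
\]
This polynomial counts Motzkin paths of length $n$ in which a level step has weight $M+1$ at height $0$, weight $M+z$ at height $1$, and weight $M$ elsewhere.

\begin{proof}[Proof of Theorem~\ref{thm-counter}]
Every nonzero minor of the tridiagonal matrix $MI+J$ is a product of off-diagonal entries and principal minors. A principal minor is affine in $z$. Both of its coefficients are determinants of diagonally dominant symmetric matrices, so they are nonnegative. Wang and Zhu \cite[Section~3]{WZ} showed that if all minors of such a tridiagonal matrix have nonnegative coefficients, then so do all minors of $(f_{i+j})$.

We now let $M\to\infty$. Fix a real $z$, and let $\mu_0$ be the spectral measure of $J$ at the basis vector $e_0$. Then $f_n=\int(M+x)^n\,d\mu_0(x)$. Let $\mu_{k+1}$ be the image of $\frac12(x-y)^2\,d\mu_k(x)\,d\mu_k(y)$ under $(x,y)\mapsto x+y$, and let $m_k$ be the mass of $\mu_k$. Iterate \eqref{eq-L} four times and use $h(s)\sim s^2/2$ at each of the $15$ nodes. This gives
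\[
M^{-34}(\LL^4f)_4\to m_4 .
\]

Let $\beta_1(\mu),\beta_2(\mu),\dots$ be the squares of the off-diagonal entries of the Jacobi matrix of $\mu$. Since $\beta_1$ is the variance, $m_{k+1}=m_k^2\beta_1(\mu_k)$. If $\mu_k$ has Jacobi matrix $J_k$, then $\mu_{k+1}$ is proportional to the spectral measure of $J_k\otimes I+I\otimes J_k$ at $e_0\wedge e_1$. Orthogonalizing the successive images of this vector gives next $e_0\wedge e_2$, and then a multiple of $\sqrt{\beta_1}\,e_1\wedge e_2+\sqrt{\beta_3}\,e_0\wedge e_3$. Hence
\[
\beta_1(\mu_{k+1})=\beta_2(\mu_k),\qquad\beta_2(\mu_{k+1})=\beta_1(\mu_k)+\beta_3(\mu_k).
\]

For $k=0$ all the $\beta_i$ equal $1$, and the third unit vector is $(e_1\wedge e_2+e_0\wedge e_3)/\sqrt2$. The part of its image that is orthogonal to the first three vectors is
\[
\frac1{\sqrt2}\Bigl(\frac{z-1}2\,(e_1\wedge e_2-e_0\wedge e_3)+2\,e_1\wedge e_3+e_0\wedge e_4\Bigr).
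\]
Thus $\beta_3(\mu_1)=\frac14(z-1)^2+\frac52$. The variances of $\mu_0,\dots,\mu_3$ are therefore $1$, $1$, $2$ and $\frac14(z-1)^2+\frac72$. It follows that $m_4=z^2-2z+15$.

Since $(\LL^4f)_4$ is a polynomial in $M$ and $z$, we conclude that
\[
(\LL^4f)_4=(z^2-2z+15)M^{34}+\text{terms of lower degree in }M .
\]
Its coefficient of $z$ is negative for large $M$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Br} P. Br\"and\'en, Iterated sequences and the geometry of zeros, \emph{J. Reine Angew. Math.} 658 (2011), 115--131.

\bibitem{CGV} M. Chasse, L. Grabarek and M. Visontai, Stable regions of Tur\'an expressions, arXiv:1405.1638.

\bibitem{Chen} W. Y. C. Chen, Log-concavity and $q$-log-convexity conjectures on the longest increasing subsequences of permutations, arXiv:0806.3392.

\bibitem{CC} T. Craven and G. Csordas, Iterated Laguerre and Tur\'an inequalities, \emph{J. Inequal. Pure Appl. Math.} 3 (2002), Article 39.

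\bibitem{DZ} M.-J. Ding and B.-X. Zhu, Stability of combinatorial polynomials and its applications, arXiv:2106.12176.

\bibitem{Fisk} S. Fisk, Polynomials, roots, and interlacing, arXiv:math/0612833.

\bibitem{GL} H. Gao and X.-B. Liu, Hurwitz stability of generalized Tur\'an expressions of polynomial sequences, arXiv:2610.04150.

\bibitem{Ja} S. Janson, Euler--Frobenius numbers and rounding, \emph{Online J. Anal. Comb.} 8 (2013).

\bibitem{LW} L. L. Liu and Y. Wang, On the log-convexity of combinatorial sequences, \emph{Adv. in Appl. Math.} 39 (2007), 453--476.

\bibitem{MS} P. R. W. McNamara and B. E. Sagan, Infinite log-concavity: developments and conjectures, \emph{Adv. in Appl. Math.} 44 (2010), 1--15.

\bibitem{NZ} T. Newton and J. Zeng, Extended Tur\'an stability of Bessel polynomials via Wronskians and generalized gamma convolutions, arXiv:2612.03642.

\bibitem{Po} G. P\'olya, \"Uber positive Darstellung von Polynomen, \emph{Vierteljschr. Naturforsch. Ges. Z\"urich} 73 (1928), 141--145.

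\bibitem{Shi} W. Shi, Weak Hurwitz stability of extended Tur\'an expressions for Stirling--Whitney--Riordan and Laguerre polynomials, arXiv:2610.35783.

\bibitem{St} E. Steingr\'{\i}msson, Permutation statistics of indexed permutations, \emph{European J. Combin.} 15 (1994), 187--205.

\bibitem{WZ} Y. Wang and B.-X. Zhu, Log-convex and Stieltjes moment sequences, \emph{Adv. in Appl. Math.} 81 (2016), 115--127; arXiv:1612.04114.

\bibitem{Zhu} B.-X. Zhu, Positivity of iterated sequences of polynomials, \emph{SIAM J. Discrete Math.} 32 (2018), 1993--2010; arXiv:1807.01062.

\bibitem{Zhu-stable} B.-X. Zhu, $q$-log-convexity from linear transformations and polynomials with only real zeros, arXiv:1609.01544.

\end{thebibliography}

\end{document}
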